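\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\Rea{\operatorname{Re}}
\def\Ima{\operatorname{Im}}
\def\arsinh{\operatorname{arsinh}}
\def\C{{\mathbf{C}}}
\def\sect#1{\medskip\begin{center}{\bf #1}\end{center}}
\def\stat#1#2{\medskip\noindent{\bf #1} {\em #2}\medskip}
\begin{document}
\title{On the number of bright images in an isothermal elliptic lens with shear}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The bright images of a point source behind an isothermal elliptic galaxy with shear $\alpha$ solve a transcendental harmonic equation. Khavinson and Lundberg conjectured that there are at most $8$ of them. We show that there can be $10$, and that $10$ is the exact maximum for $|\alpha|\le1$.
\end{abstract}

\sect{1. Introduction}

Our subject is the equation
\begin{equation}\label{1}
k(z-\alpha\bar z)-\arcsin\frac1{\bar z}=w,\qquad z\in D=\C\setminus[-1,1],
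\end{equation}
with parameters $k>0$ and $\alpha,w\in\C$, and with the principal branch of $\arcsin$. It is the lens equation of a galaxy which fills an ellipse with foci $\pm1$ and has isothermal density there \cite{FKK,KL}. The source is at $w$, the external shear is $\alpha$, and the solutions outside the ellipse are the bright images. In \cite{BE} the equation appears as $z'=\arcsin(k/(\bar z'+\bar w'))+\alpha\bar z'$; put $z=(z'+w')/k$ and $w=w'-\alpha\bar w'$.

Fassnacht, Keeton and Khavinson \cite{FKK} asked for the maximal number of solutions. For $\alpha=0$, Khavinson and Lundberg \cite{KL} derived the bound $8$ from Fatou's theorem, and Bergweiler and Eremenko \cite{BE} found the exact bound $6$. Both papers leave the case $\alpha\ne0$ open, and we know of no published bound for it. Keeton, Mao and Witt \cite{KMW} had found $8$ images in a model whose density is not truncated. With this in view, Khavinson and Lundberg \cite[\S4]{KL} conjectured that with shear there are at most $8$ bright images.

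\stat{Theorem.}{If $|\alpha|\le1$, then $(\ref{1})$ has at most $10$ solutions. It has exactly $10$ solutions for
$$k=2.02929,\qquad k\alpha=-0.27071,\qquad w=-0.9296\,i.$$}

All solutions lie outside a sufficiently thin ellipse with foci $\pm1$, and every $k$ is obtained by adjusting the mass. So the conjecture is false. For $|\alpha|>1$ we have not found the exact bound; we show in section~8 that there are at most $30$ solutions.

As in \cite{BE}, we estimate the index of the caustic by means of its cusps. With complex shear, the symmetry which locates the cusps in \cite{BE} is lost. We count them without locating them: the critical curve covers a circle, and reflection in this circle turns the cusps into zeros of a holomorphic function.

\sect{2. The lens map and its caustic}

Write $z=x+iy$ and $\arcsin(1/\bar z)=Z=X+iY$. The left side of (\ref{1}) is
$$f(z)=Az-Z,\qquad A=\begin{pmatrix}a&c\\c&b\end{pmatrix},$$
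where $a=k(1-\Rea\alpha)$, $b=k(1+\Rea\alpha)$ and $c=-k\Ima\alpha$. We write $\langle\cdot,\cdot\rangle$ for the Euclidean scalar product. The even function
$$\sigma=\frac1{2z\sqrt{z^2-1}}=\frac12\left(\frac1{\cos\bar Z}-\cos\bar Z\right)$$
maps $D\cup\{\infty\}$ with degree $2$ onto $\Omega=\C\setminus I$, where $I=\{iv:v\in\mathbf R,\ |v|\ge1\}$. It is branched only at $z=\infty$, and $\Rea\sigma$ has the sign of $x^2-y^2-1/2$. We have
$$df=2r\,dz+2\,\overline{(\sigma-\beta)\,dz},\qquad r=k/2,\quad\beta=k\bar\alpha/2.$$
So $f$ preserves the orientation exactly in the preimage $D^+$ of the disc $\Delta=\{|\sigma-\beta|<r\}$. Moreover,
$$\left(\frac{dz}{d\sigma}\right)^2=\frac1{8P(\sigma)},\qquad P(\sigma)=\sigma^3(1+\sigma^2)\left(\sigma+\sqrt{1+\sigma^2}\right).$$
On the critical curve, where $\sigma=\beta+re^{is}$ with increasing $s$, this gives
\begin{equation}\label{df}
df=-\rho e^{i\theta}|dz|,\qquad\theta=-\frac s2,\quad\rho=2k\sin\frac\phi2,\quad\phi=\arg\frac{P(\sigma)}{(\sigma-\beta)^3};
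\end{equation}
compare \cite{BE,L}.

There are only finitely many points with $\phi\in\pi\mathbf Z$. Otherwise, with $Q=\sigma^3(1+\sigma^2)/(\sigma-\beta)^3$, we would have $Q(\sigma+\sqrt{1+\sigma^2})=\bar Q(\bar\sigma+\sqrt{1+\bar\sigma^2})$ on an arc of $\partial\Delta$. There $\bar\sigma$ and $\bar Q$ are rational in $\sigma$. Taking traces and norms over $\C(\sigma)$ gives $Q\sigma=\bar Q\bar\sigma$ and $Q^2=\bar Q^2$, so $\bar\sigma=\pm\sigma$, which is absurd. Hence $f$ is constant on no arc, and its $w$-points are isolated.

{\em It suffices to consider generic parameters}; compare \cite[Proposition~3]{BE}. Indeed, $df$ has rank at least $1$. Near a $w$-point we thus have $f-w=(\xi,g(\xi,\eta))$ with $g(0,\eta)=\eta^j$, in suitable local coordinates in the source and linear coordinates in the image. Fix a generic direction $e$ and a small $\epsilon>0$. If $j$ is odd, all points near $w\pm\epsilon e$ have a preimage nearby. If $j$ is even, then for one of the signs they have two. So any finite set of solutions can be replaced, by changing $w$, with at least as many regular solutions. These persist when $k,\alpha,w$ are perturbed.

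Until the end of section~6 we therefore assume that $|\alpha|<1$ and that the parameters are generic. Then $0\in\Delta$, and $\partial\Delta$ meets the imaginary axis at $ip$ and $iq$, where
$$2p=c-\sqrt{ab}<0<2q=c+\sqrt{ab}.$$
The right and left arcs of $\partial\Delta$ make angles $\omega_+$ and $\omega_-=\pi-\omega_+$ with $[ip,iq]$. We have
$$\cos\omega_+=-\Rea\alpha,\qquad\kappa:=\tan(\omega_+/2)=\sqrt{b/a}.$$
Let $\ell\in\{0,1,2\}$ be the number of the points $\pm i$ in $\Delta$.

The positively oriented boundary $\gamma$ of $D^+$ covers $\partial(\Delta\setminus I)$ twice and runs clockwise. It contains four closed arcs $E,S,W=-E,N=-S$, named by their compass positions. The arcs $E,W$ lie over the right arc of $\partial\Delta$, and $S,N$ over the left arc. The rest of $\gamma$ consists of $2\ell$ intervals of the cut $[-1,1]$. On these $df=(a+i(c-2\Ima\sigma))dx$. So the first formula in (\ref{df}) holds on all of $\gamma$, with the following conventions. On the four arcs
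\begin{equation}\label{phi}
\phi=3\arg\frac\sigma{\sigma-\beta}+\Lambda+\nu,\qquad\Lambda=\arg(1+\sigma^2),\quad\nu=\arg\left(\sigma+\sqrt{1+\sigma^2}\right),
\end{equation}
with principal values. On the cut, $\rho$ has the sign of $\Ima\sigma$. The angle $\theta$ is continuous, and $|\theta|\le\omega_+/2$ on $E$ and on the adjacent intervals. After half a turn $\theta$ has decreased by $\pi$, and $\rho$ repeats.

A change of sign from $-$ to $+$ will be called a {\em rise}, and the opposite change a {\em fall}. On $\gamma$ these words refer to $\rho$, so they describe the two kinds of cusps of $f(\gamma)$.

Let $n^+$ and $n^-$ be the numbers of orientation-preserving and orientation-reversing solutions. By the Argument Principle \cite{DHL}, the index of $f(\gamma)$ about $w$ is $n^+-1$. Hence
\begin{equation}\label{var}
\vartheta:=\arg(f-w)-\theta\quad\mbox{increases by $2\pi n^+$ along $\gamma$.}
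\end{equation}
The lower and upper sides of $(0,1]$ are mapped onto the curves
$$C^\pm(x)=ax-\pi/2+i(cx\pm L(x)),\qquad L(x)=\operatorname{artanh}\sqrt{1-x^2}.$$
Let $B$ be the union of the half-plane $\Rea w\le-\pi/2$ and the region between $C^+$ and $C^-$. The image of a tight counterclockwise loop around the cut has index $1-\mathbf 1_B(w)-\mathbf 1_B(-w)$ about $w$. So $n^+-n^-=\mathbf 1_B(w)+\mathbf 1_B(-w)$, and the number of solutions is
\begin{equation}\label{n}
n=2n^+-\mathbf 1_B(w)-\mathbf 1_B(-w).
\end{equation}

The upper bound rests on three propositions. The {\em halves} of $S$ are separated by the point where $\theta=-\pi/2$.

\stat{Proposition 1.}{There is a fall on $\gamma$, and if $\ell>0$, there is one on $S$.

{\rm(a)} If $\omega_+>\pi/2$, there are at most $4$ falls.

{\rm(b)} If $\pi/3<\omega_+<\pi/2$, the only changes of sign outside $S\cup N$ are one rise on $E$ and one on $W$. A half of $S$ which ends on the cut has a fall at that end and at most two rises. Any other half of $S$ has at most one rise.

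{\rm(c)} If $\omega_+<\pi/3$, there are at most $2+2\ell$ falls. If also $\ell=2$, the rises are the endpoints and one interior point of each of $E$ and $W$.}

For $a>b$, that is, for $\omega_+<\pi/2$, let $\lambda$ be the smaller eigenvalue of $A$, and let $u=ie^{i\tau}$ with $|\tau|<\pi/2$ be its eigenvector. Then $\tau$ has the sign of $c$, and $\tan^2\tau=(b-\lambda)/(a-\lambda)\le\kappa^2$. Also $\lambda=2\operatorname{dist}(0,\partial\Delta)$.

\stat{Proposition 2.}{If $\omega_+<\pi/2$, then $\langle f,u\rangle<0$ on $N$.}

\stat{Proposition 3.}{If $\pi/3<\omega_+<\pi/2$ and $n^+=6$, then $w$ and $-w$ belong to $B$.}

We pass from cusps to solutions by a version of the classical Rolle argument for support functions.

\stat{Lemma 1.}{An arc of $\gamma$ along which $\vartheta$ goes from $2\pi j$ to $2\pi(j+1)$ has a fall in its interior.}

{\em Proof.} Suppose not. Then the arc lies between the fall given by the first sentence of Proposition~1 and its antipode. So $|\theta-\theta_*|\le\pi/2$ on the arc, for some $\theta_*$. The function $\langle f-w,e^{i\theta_*}\rangle$ is non-negative at both ends and non-positive at an intermediate point where $\vartheta=2\pi j+\pi$. Its derivative is $-\rho\cos(\theta-\theta_*)$. So $\rho$ is positive somewhere and negative later, a contradiction.
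\medskip

We now derive the bound $n\le10$. By (\ref{var}) and Lemma~1, $n^+$ is at most the number of falls. This gives $n\le8$ in case (a), and in case (c) if $\ell\le1$.

In case (c) with $\ell=2$ we have $a>3b$, so $a^2-c^2>3(ab-c^2)=-12pq>12$. As $x\ge\sqrt{y^2+1/2}$ on $E$, we obtain there
$$\Rea f\ge\sqrt{(a^2-c^2)/2}-\pi/2>0.$$
Since $f$ is odd, we may assume that $\Rea w\le0$. Then $\vartheta$ is not an odd multiple of $\pi$ on $E$, so it passes through $n^+$ consecutive odd multiples on $\gamma\setminus E$. Between consecutive rises $\theta$ oscillates by at most $\pi$. So the proof of Lemma~1 puts a rise between any two of these passages. There are three rises on $\gamma\setminus E$, hence $n^+\le4$ and $n\le8$.

In case (b) we may assume that $\langle w,u\rangle\ge0$. On $N$ we have $\langle e^{i\theta},u\rangle\ge0$, because $|\tau|\le\omega_+/2$. So $\vartheta\notin2\pi\mathbf Z$ on $N$ by Proposition~2. Start at the terminal point $d_0$ of $N$ with $0<\vartheta(d_0)<2\pi$, and let $z_j$ be the last point with $\vartheta=2\pi j$, for $1\le j\le n^+$. These points are not on $N$, so consecutive ones are separated by falls on $S$. Rises and falls alternate, so $S$ has at most $3+\ell$ falls. Thus $n^+\le4+\ell\le6$, and (\ref{n}) and Proposition~3 give $n\le10$.

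\sect{3. The function $\phi$}

For $\Rea\sigma>0$ and real $v$ put $\chi_v=\arg(\sigma-iv)\in(-\pi/2,\pi/2)$. We use the coordinates
$$t=\log\left|\frac{\sigma-ip}{\sigma-iq}\right|,\qquad\omega=\pi-\chi_p+\chi_q\in(0,\pi).$$
The function $t-i\omega$ is holomorphic. A line $\omega=\mathrm{const}$ is a circular arc from $ip$ to $iq$ which makes the angle $\omega$ with its chord. Its outer normal has argument $s=\chi_p+\chi_q$, and its radius $R$ satisfies $\Rea\sigma=R(\cos s-\cos\omega)$. The side $\omega=0$ of the strip is the interval $(ip,iq)$, and the side $\omega=\pi$ is the rest of the imaginary axis. Let $t_v$ be the coordinate of $iv$; the point $\infty$ has $t=0$.

Let $\varepsilon_v$ be the unit mass at $v$, let $dm=dv/(\pi\sqrt{1-v^2})$ on $[-1,1]$, and let $\mu_\pm=3\varepsilon_0+\varepsilon_1+\varepsilon_{-1}\pm m$. Put
$$\Theta_\pm=3\chi_0+\Lambda\pm\nu=\int\chi_v\,d\mu_\pm(v),\qquad\delta=\chi_0-s\in(-\pi/2,\pi/2),$$
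$$\phi_\pm=\Theta_\pm-3s=3\delta+\Lambda\pm\nu=\arg\Phi_\pm,\qquad\Phi_\pm=\frac{\sigma^3(1+\sigma^2)(\sqrt{1+\sigma^2}\pm\sigma)}{(\sigma-ip)^3(\sigma-iq)^3}.$$
By (\ref{phi}), $\phi=\phi_+(t,\omega_+)$ on $E$, where $t$ increases. Reflection in the imaginary axis gives $\phi=-\phi_-(t,\omega_-)$ on $S$, where $t$ decreases. So rises of $\phi$ correspond to rises of $\phi_\pm(\cdot,\omega_\pm)$. Conjugation replaces $(p,q,t,\phi_\pm)$ by $(-q,-p,-t,-\phi_\pm)$; we use this symmetry freely.

The functions $\phi_\pm$ are bounded and harmonic. Their boundary values at $iv$ are given by odd functions of $v$, as follows:
\begin{equation}\label{tab}
\begin{array}{c|cc|cc}
&\multicolumn{2}{c|}{\omega=0}&\multicolumn{2}{c}{\omega=\pi}\\
&0<v<1&v>1&0<v<1&v>1\\\hline
\phi_+&3\pi/2+\arcsin v&3\pi&-3\pi/2+\arcsin v&0\\
\phi_-&3\pi/2-\arcsin v&2\pi&-3\pi/2-\arcsin v&-\pi
\end{array}
\end{equation}
The left half of the table also gives $\Theta_\pm(iv)$ for all $v>0$. Hence $|\phi_+|<3\pi$, $|\phi_-|<2\pi$, $|\Lambda-\nu|<\pi/2$, and $\Theta_-$ has the sign of $\Ima\sigma$. Moreover,
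\begin{equation}\label{lim}
\phi_\pm(+\infty,\omega)=\Theta_\pm(iq)-3\omega.
\end{equation}
Seen from a point with $t\ge t'$, the part $t>t'$ of each side of the strip carries at least half of the harmonic measure of that side. So (\ref{tab}) gives
\begin{align}
\phi_-&<3\pi/2&&\mbox{for $t\ge0$, if $q<1$,}\label{h1}\\
\phi_->\phi_--\psi&>-\pi&&\mbox{for $t\ge t_0$, if $q>1$.}\label{h2}
\end{align}
Here $\psi=\chi_1-\chi_q$ is the angle subtended by $[i,iq]$.

\stat{Lemma 2.}{{\rm(i)} If $\phi_+=0$ and $\omega\le\pi/2$, then $\partial_t\phi_+>0$.

{\rm(ii)} If $\phi_+=2\pi$, then $q>1$, $\omega<\pi/3$ and $\partial_t\phi_+>0$.

{\rm(iii)} If $\phi_-=0$ and $\omega>2\pi/3$, then $\partial_t\phi_-<0$.}

{\em Proof.} A dot denotes the derivative with respect to arc length on $\omega=\mathrm{const}$. We have $\dot s=1/R$ and
$$2\Rea\sigma\cdot\dot\chi_v=\cos s+\cos(2\chi_v-s).$$

(i) By (\ref{tab}), $Q=P^{1/3}/\sigma^2$ has positive real part. So $\Rea\sigma\,|Q'|<\Rea Q$ by the Schwarz lemma. Where $\phi_+=0$ we have $\arg Q=s-2\chi_0$. Differentiating $\phi_+/3=\arg Q+2\chi_0-s$, we obtain $\Rea\sigma\cdot\dot\phi_+/3>\cos\omega\ge0$.

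(ii) The maximum principle gives $q>1$. Since $\Lambda+\nu=2\pi-3\delta>0$, the point lies in the first quadrant. There $\Theta_+\le6\chi_0$, so $\phi_++3\omega-3\pi=\Theta_+-6\chi_p<0$. Hence $\omega<\pi/3$.

The circle containing our arc surrounds $0$, so $1/R<2\Rea(e^{is}/\sigma)$. With $T=\sigma/\sqrt{1+\sigma^2}$ we get
$$|\sigma|\dot\phi_+>\Rea\left(e^{-i\delta}(\sigma P'/P-6)\right)=\Rea\left(e^{-i\delta}(2T+3)(T-1)\right).$$
The argument of the last product is $\arg((2T+3)(T-1))+(\Lambda+\nu-2\pi)/3$. This expression is bounded and harmonic in the first quadrant. It equals $\pi/3$ on the real axis, $-\pi/6$ on $I$, and $\pi/3-2\nu/3+\arctan(\frac23\tan\nu)$ at $i\sin\nu$. So it lies in $(-\pi/2,\pi/2)$.

(iii) We may assume that $\Ima\sigma\ge0$, so that $s=\Theta_-/3\in[0,2\pi/3)$. With $\xi_v=2\chi_v-s\in(-\pi-s,\pi-s)$ we have
$$2\Rea\sigma\cdot\dot\phi_-=\int\cos\xi_v\,d\mu_--2\cos s+6\cos\omega,\qquad\int(\xi_v-s/2)\,d\mu_-=0.$$
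Let $H(\xi)=\cos(s/2)-(\xi-s/2)\sin(s/2)-\cos\xi$. On $[-\pi-s,\pi-s]$ this function increases up to $-\pi-s/2$, decreases to $0$ at $s/2$, and increases again. Also
$$2H(-\pi-s)-H(-\pi-s/2)=2\cos s+(\pi+2s)\sin(s/2)>0.$$
So $H\ge0$, and on any subinterval $H$ is at most twice the sum of its values at the ends. Applying this for $v\in[-1,0]$ and $v\in[0,1]$ gives
$$\int H(\xi_v)\,dm\le H(\xi_{-1})+2H(\xi_0)+H(\xi_1).$$
Thus $\int H(\xi_v)\,d\mu_-\ge0$, which means that $\int\cos\xi_v\,d\mu_-\le4\cos(s/2)$. As $4\cos(s/2)\le3+2\cos s$, we obtain $2\Rea\sigma\cdot\dot\phi_-\le3+6\cos\omega<0$.
\medskip

Next we state the Argument Principle in the form we need. Let $F$ be holomorphic on the closure of a bounded region $G$ with piecewise analytic boundary, the two sides of a slit being distinguished. Suppose that $F\ne0$ on $\partial G$, and that $|F|=1$ on an analytic arc $K\subset\partial G$. Traverse $\partial G$ positively. A boundary point with $0<F\le1$ is an {\em entry} if $\Ima F$ rises there, and an {\em exit} if $\Ima F$ falls.

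\stat{Lemma 3.}{The number of entries on $K$ is at most the number of zeros of $F$, plus the number of exits on $\partial G\setminus K$, minus the number of entries on $\partial G\setminus K$.}

{\em Proof.} For small $\epsilon>0$, the index of $F(\partial G)$ about $1+\epsilon$ equals its index about $0$, plus the number of all exits, minus the number of all entries. Near each exit on $K$ there is a $(1+\epsilon)$-point of $F$ in $G$. The lemma follows.
\medskip

If $J$ has bounded imaginary part, we apply the lemma ``to $J$'' by taking $F=e^{\epsilon J}$ with small $\epsilon$. Entries and exits are then the rises and falls of $\Ima J$ at which $\Rea J\le0$. Singular boundary points are always cut off by small circular arcs, and infinite ends by distant vertical segments.

\sect{4. Proof of Proposition 1}

If $\ell=0$, then
\begin{equation}\label{ext}
\phi=\Lambda+\nu-3\arg(r^2-|\beta|^2+\bar\beta\sigma)
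\end{equation}
extends harmonically to $\Delta$ and vanishes at $0$. So $\rho$ changes sign.

If $q>1$, then by (\ref{lim}) we have $\phi=3\pi-3\omega_+$ at the end of $E$ and $\phi=\pi-3\omega_+$ at the beginning of $S$. In between $\rho>0$. So this passage contains exactly one change of sign: a fall at the beginning of $S$ if $\omega_+>\pi/3$, and a rise at the end of $E$ if $\omega_+<\pi/3$. The case $p<-1$ is symmetric.

{\em Case} (c). By Lemma~2 and (\ref{lim}), $\phi$ has exactly one zero on $S$, a fall. On $E$ it increases through $0$ once, through $2\pi$ once if $q>1$, and through $-2\pi$ once if $p<-1$. There are no other zeros of $\rho$ on $E$. This proves (c).

In the remaining cases $|\phi|<2\pi$ by Lemma~2(ii). So we only have to count the rises of $\phi_\pm(\cdot,\omega_\pm)$.
\medskip

{\em Case} (a). We must show that $\phi$ has at most two rises on $\partial\Delta$. Let $\sigma^*$ be the reflection of $\sigma$ in $\partial\Delta$. Let $I^*$ be the reflection of $(I\cup\{\infty\})\setminus\Delta$. It lies in the right half-plane, on the arc $\omega=\omega':=2\omega_+-\pi$. The branch $P^{1/3}\sim\sigma$ at $0$ is holomorphic in $\Omega$. Put
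$$F_0=\frac{P^{1/3}}{\sigma-\beta},\qquad F(\sigma)=F_0(\sigma)\big/\,\overline{F_0(\sigma^*)},\qquad J=3\log F.$$
Then $F$ is holomorphic in $\Delta\setminus(I\cup I^*)$, its only zero is a simple zero at $0$, and $J=2i\phi$ on $\partial\Delta$. We have $F\to\infty$ at the endpoints of $I^*$ in $\Delta$, and at $\beta$ when it is approached from the left. Across $I^*$, $\Ima J$ jumps by $\pm2\pi$. On the right side of $I^*$,
$$\Ima J=\phi_+(t,\omega'),\qquad-\Rea J=g(t):=\int_{\omega'}^\pi\partial_t\phi_+(t,\omega)\,d\omega.$$

We claim that on this side the exits outnumber the entries by at most one. The exits are the points with $g\ge0$ at which $\phi_+(\cdot,\omega')$ rises. For $\omega'\le\pi/2$ the claim follows from Lemma~2(i). Let $\omega'>\pi/2$. By (\ref{tab}), $\phi_+(\cdot,0)$ and $-\phi_+(\cdot,\pi)$ are non-decreasing. Let $m_0,m_\pi$ be their derivatives, as measures; $m_\pi$ vanishes on the interval corresponding to $I^*$. The Poisson formula for the strip gives $2\pi g=K_0*m_0-K_\pi*m_\pi$, where
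$$K_0(t)=\int_{-\cos\omega'}^1\frac{d\xi}{\cosh t+\xi},$$
$$K_\pi(t)=\log\frac{\cosh t+\cos\omega'}{\cosh t-1}=\sum_{j\ge1}\frac2j\left(1-(-1)^j\cos j\omega'\right)e^{-j|t|}.$$
Clearly $K_\pi''\ge K_\pi$ for $t\ne0$. For $h=1/(\cosh t+\xi)$ with $\xi\ge0$ we have $h-h''=(3\xi\cosh t+\xi^2+2)h^3>0$. Hence $g''<g$ on $I^*$, so $g$ has no negative local minimum, and $\{g\ge0\}$ is an interval. Exits and entries alternate on it, which proves the claim.

If $\ell=0$, then $|\phi_+|<2\pi$, so $F$ is never positive on the left side of $I^*$. Lemma~3 in $\Delta\setminus I^*$ gives at most two rises.

If $q>1$, then on the left side of $(0,iq)$ we have, by (\ref{tab}) and (\ref{h2}),
\begin{equation}\label{left}
\Ima J=-\phi_-(t,0)-\phi_-(t,2\omega_-)\in(-4\pi,0).
\end{equation}
Let $\ell=1$, say $q>1$. We apply Lemma~3 to $J$ in the simply connected region $\Delta\setminus(I^*\cup[0,iq])$. On the right side of $(0,iq)$ the value (\ref{left}) is increased by $6\pi$ below $i$ and by $8\pi$ above $i$, so it is positive. On the left side of $I^*$, $\Ima J$ equals $\phi_++2\pi$ or $\phi_++4\pi$. This is positive because $p>-1$. Apart from the right side of $I^*$ there is thus one exit, near $0$, and again we get at most two rises.

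If $\ell=2$, then $m_\pi=0$, so $\phi_+$ increases with $t$. In the part of $\Delta$ to the left of the imaginary axis, (\ref{left}) and its mirror image leave one exit, near $0$. So each arc has at most one rise.
\medskip

{\em Case} (b). Lemma~2(i) and (\ref{lim}) give the assertion about $E$. By symmetry it remains to count the rises of $\phi_-(t,\omega_-)$ with $t>0$.

We continue $\log\Phi_-$ across both sides of the strip. Through the interval $0<v<\min(1,q)$ the continuation is
$$\phi_-(t,-\omega)=3\pi-\phi_+(t,\omega),\qquad|\Phi_-(t,-\omega)|=|\Phi_+(t,\omega)|.$$
Through the interval $v>\max(1,q)$ it is
$$\phi_-(t,2\pi-\omega)=-2\pi-\phi_-(t,\omega),\qquad|\Phi_-(t,2\pi-\omega)|=|\Phi_-(t,\omega)|.$$
Now put
\begin{equation}\label{J}
J(t+ih)=\log\Phi_-(t,\omega_--h)-\overline{\log\Phi_-(t,\omega_-+h)}.
\end{equation}
This function is holomorphic in the region $G$ obtained from the strip $0<h<\pi$ by removing the set $\{t\le0,\ h\le\omega_+\}$ and two slits. The first slit is $\{t\le t_0,\ h=\omega_-\}$. The second is $\{t\ge t_1,\ h=\omega_-\}$ if $q>1$, and $\{t\ge t_1,\ h=\omega_+\}$ if $q<1$. On $K=\{t>0,\ h=0\}$ we have $J=2i\phi_-(t,\omega_-)$. Put $\omega'=\omega_--\omega_+<\pi/3$. We go through the rest of $\partial G$.

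1. On $h=\pi$ we have $\Rea J=\log|\Phi_+/\Phi_-|(t,\omega_+)>0$.

2. On $t=0$ we have $s=0$ and $\Ima\sigma=c/2$ in both terms of (\ref{J}), so $\Ima J$ has the sign of $c\ne0$. At the corner $i\omega_+$, $\Rea J\to+\infty$. For $t<0$ and $h=\omega_+$,
$$\Ima J=\phi_-(t,\omega')-2\pi-\phi_-(t,\pi)<-\pi.$$

3. On the upper and lower sides of the first slit, $\Ima J$ equals
$$\pi-\phi_+(t,0)-\phi_-(t,2\omega_+)>\pi/2\quad\mbox{and}\quad\phi_-(t,0)-2\pi-\phi_-(t,2\omega_+)<-\pi.$$
It decreases around the tip. This gives one exit.

4. Let $q>1$. On the lower side of the second slit $\Ima J=-\phi_-(t,2\omega_+)$. This is positive near $t=+\infty$, and it changes sign at most once by Lemma~2(iii). Then $\Ima J$ decreases around the tip, and on the upper side it equals $-2\pi-\phi_-(t,2\omega_+)<0$. This gives at most one exit.

5. Let $q<1$. At the tip of the second slit $\Rea J\to+\infty$. Write $t=t_v$ with $q<v<1$. On the lower side $\Ima J=\phi_-(t,\omega')-3\pi/2-\arcsin v<0$ by (\ref{h1}). If $\phi_-(t,\omega')<\pi$ for all $t\in(0,t_1)$, then Lemma~3 in the half-strip $\{t>0,\ 0<h<\omega_+\}$ shows that there is no rise on $K$.

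Otherwise $\delta>\pi/6$ at some point $(t',\omega')$ with $0<t'<t_1$. Also $\delta(+\infty,\omega')=\pi/2-\omega'>\pi/6$. Along the arc $\omega=\omega'$, $\sin\delta$ is a linear combination of $\cos\chi_0$ and $\sin\chi_0$, while $\chi_0$ increases within $(-\pi/2,\pi/2)$. So $\delta>\pi/6$ for all $t\ge t'$. There $s>0$, hence $\chi_0>0$ and $\Lambda>0$. Moreover, $\sin\nu\le\Ima\sigma<q<v$. So on the upper side of the slit
$$\Ima J=3\delta+\Lambda-\nu-\pi/2+\arcsin v>0.$$

At the infinite ends of $G$, $\Ima J$ has non-zero limits, so there are no exits. Lemma~3 now gives at most two rises if $q>1$, and at most one if $q<1$. This proves Proposition~1.
\medskip

We need one more consequence of the construction.

\stat{Lemma 4.}{In case {\rm(b)}, suppose that $\phi_-(t,\omega_-)$ has two rises with $t>0$. Then $\phi_-(t,\omega_-)\le\psi(t,\omega_-)$ for all $t$ beyond the second rise.}

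{\em Proof.} We have $q>1$. Choose $t'$ between the rises with $\phi_-<0$ and $\partial_t\phi_-<0$. Then $\Rea J>0$ just above $t'$. By the maximum principle, there is a crosscut of $G$ from $t'$ to $\partial G\setminus K$ on which $\Rea J>0$, except at $t'$. By Lemma~3, each of the two parts of $G$ has an exit outside $K$. So the exit of item~3 belongs to the left part, and that of item~4 to the right part $G'$.

Define $J_0$ as in (\ref{J}), with $\Phi_-$ replaced by $M=(\sigma-i)/(\sigma-iq)$. Here $\arg M=\psi$, and $|M|^2$ is proportional to $e^{2t}+e^{2t_1}-2e^{t+t_1}\cos\omega$. So $\Rea J_0\le0$, and $\tilde J=J-J_0$ has positive real part on the crosscut and on $h=\pi$. On the upper side of the first slit, $\Ima\tilde J=\Ima J+\psi(t,2\omega_+)>0$. On both sides of the second slit,
$$\Ima\tilde J=-\pi-(\phi_--\psi)(t,2\omega_+)<0$$
by (\ref{h2}), and the limit at $t=+\infty$ is negative too. So $\tilde J$ has no exit on $\partial G'\setminus K$. By Lemma~3, $\phi_--\psi$ has no rise for $t>t'$. It is negative at $t'$, and the lemma follows.

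\sect{5. Proof of Proposition 2}

On $N$ we have $y\ge0$ and $\Rea\sigma\le0$, that is, $\sinh Y\ge|\sin X|$. By reflection we may assume that $X\ge0$. We must prove that $\lambda\langle z,u\rangle<\langle Z,u\rangle$. We know that $|\tau|\le\pi/4$ and
\begin{equation}\label{lam}
-2\Rea(u^2\sigma)\le\lambda\le2|\sigma|.
\end{equation}
The first inequality holds because $df$ is symmetric with determinant $0$ and trace $2k$, hence positive semidefinite. Put
$$R=|\cos Z|\ge1,\qquad\xi+i\eta=2|\sigma|z=(\sin Z)/R.$$

We first show that $Y-\eta>|X-\xi|$. As $\sinh Y\le R$ and $\cos X\cosh Y\le R$,
$$|\partial_Y\xi|+|\partial_Y\eta|=(\sin^3X\sinh Y+\cos^3X\cosh Y)/R^3\le R^{-2}\le1.$$
For $X=0$ the inequality reads $Y>\tanh Y$. For $X>0$ it now suffices to check it when $\sinh Y=\sin X=v$. Then
$$Y-\eta=\arsinh v-v\sqrt{1-v^2},\qquad X-\xi=\arcsin v-v\sqrt{1+v^2}.$$
The sum and the difference vanish at $v=0$. Their derivatives are
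$$\frac{2v^2}{\sqrt{1-v^2}}-\frac{2v^2}{\sqrt{1+v^2}}>0\quad\mbox{and}\quad2\sqrt{1+v^2}-2\sqrt{1-v^2}>0.$$
Thus $2|\sigma|\langle z,u\rangle<\langle Z,u\rangle$. By (\ref{lam}), this settles the case $\langle z,u\rangle\ge0$.

The only remaining case is $\langle Z,u\rangle<0$. Since $y/x=\cot X\tanh Y$, we then have $y/x<Y/X<\tan\tau\le1$. Hence
$$\frac{\langle Z,u\rangle}{\langle z,u\rangle}=\frac{X\tan\tau-Y}{x\tan\tau-y}\le\frac{X-Y}{x-y}=2|\sigma|\frac{X-Y}{\xi-\eta},$$
and we must show that this is less than $\lambda$. From $R\le\cosh Y$ and $\tanh Y<\tanh X<\sin X$ we get $\xi-\eta\ge\sin X(1-\cos X)$. On the other hand,
$$X-Y\le X-\arsinh\sin X\le\int_0^X\sin^2v\,dv\le\frac\pi4\sin X(1-\cos X).$$
The last inequality is an equality at $\pi/2$, and the ratio of the derivatives of its two sides increases. So $(X-Y)/(\xi-\eta)\le\pi/4$.

Let $\chi=\arg(-\sigma)\in[0,\pi/2]$. In the region $x,y>0$, $\Rea\sigma<0$, we have $Y\ge\arsinh\sin X\ge X/2$ by concavity. The harmonic function $\chi+2\arg Z$ equals $\pi$ on the imaginary axis, and $\chi=\pi/2$ on the rest of the boundary. So this function is at least $\pi/2+2\arctan(1/2)$. As $\arg Z<\tau\le\pi/4$, (\ref{lam}) gives
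$$\frac\lambda{2|\sigma|}\ge-\cos(\chi+2\tau)\ge\frac45>\frac\pi4.$$
This completes the proof.

\sect{6. Proof of Proposition 3}

We may assume that $\langle w,u\rangle\ge0$, and we use the points $d_0,z_1,\dots,z_6$ of section~2. It suffices to prove that $w\in B$. The reflection $z\mapsto-\bar z$, which changes the sign of $c$, then gives $-w\in B$.

Since $n^+=6$, we have $\ell=2$, and each half of $S$ has two rises. The five falls $d_1,\dots,d_5$ on $S$ interlace with $z_1,\dots,z_6$. The first fall $d_1$ is the initial point of $S$, and
\begin{equation}\label{pass}
\vartheta(d_0)<2\pi<\vartheta(d_1).
\end{equation}
Let $x_1<x_2$ solve $2x\sqrt{1-x^2}=1/q$, and define $x_1'<x_2'$ in the same way with $|p|$ in place of $q$. Then $x_1^2+x_2^2=1$ and $x_2-x_1=\sqrt d$, where $d=1-1/q$. The image of the arc from $d_0$ to $d_1$ consists of $C^-([x_1',x_2'])$, $f(E)$ and $C^+([x_1,x_2])$, and it ends at $C^+(x_1)$.

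{\em Step 1: a bound for $\Rea w$.} Let $z'$ be the rise between $d_1$ and $d_2$. These three points lie in the first half of $S$, where $0<\cos\theta\le\cos(\omega_+/2)$. By (\ref{df}) and the definition of $z_2$,
$$\Rea w<\Rea f(z_2)\le\Rea f(z').$$
Between $d_1$ and $z'$ we have $0\le\phi_-\le\psi$ by Lemma~4. There $s>0$, so $\Theta_->0$ and $\Ima\sigma>0$.

Put $V=i/\sigma$. Then $2z=\sqrt{1+V}+\sqrt{1-V}$ with suitable branches, and $\Rea V>0$. So $|dz|\le\frac12|1-V|^{-1/2}|dV|$. The point $V$ moves on a circular arc from $1/q$ to $1/p$, which makes the angle $\omega_+$ with its chord. Write $1/q-V=le^{\pm i\eta}$ with $0<\eta\le\omega_+$. Then
$$|dV|=\frac{dl}{\cos(\omega_+-\eta)},\qquad|1-V|=|l+de^{i\eta}|,\qquad\psi=\arg(l+de^{i\eta}),$$
the last by the invariance of harmonic measure. Therefore
$$\frac{\sin(\psi/2)}{|1-V|^{1/2}}\,|dV|=\frac{\sin\eta}{\cos(\omega_+-\eta)}\cdot\frac{d}{2\cos(\psi/2)\,|l+de^{i\eta}|^{3/2}}\,dl.$$
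For fixed $l$, both factors are largest at $\eta=\omega_+$. It follows that
\begin{align*}
\Rea f(z')-\Rea f(d_1)&\le k\cos\frac{\omega_+}2\int_0^\infty-\Ima(l+de^{i\omega_+})^{-1/2}\,dl\\
&=k\sin\omega_+\sqrt d=a\kappa(x_2-x_1).
\end{align*}
Writing $\Rea w=ax_*-\pi/2$, we conclude that
\begin{equation}\label{x}
x_*<(1-\kappa)x_1+\kappa x_2<x_2.
\end{equation}

{\em Step 2: the position of $w$.} Suppose that $w\notin B$. Then $x_*>0$, and $w$ lies vertically above $C^+(x_*)$ or below $C^-(x_*)$. The slope of $C^\pm$ is $(c\mp1/(x\sqrt{1-x^2}))/a$. The curve $f(E)$ goes to the right from $C^-(x_2')$ and then to the left to $C^+(x_2)$, with slopes in $[-\kappa,\kappa]$. So its first branch stays below $C^-$, and its second above $C^+$.

Let $w$ be above $C^+(x_*)$. By (\ref{x}), the upward ray from $w$ misses the image of the arc from $d_0$ to $d_1$. On this arc we can thus take $\arg(f-w)\in(-3\pi/2,\pi/2)$. On $(0,x_2)$ the curve $C^+$ lies above its tangent at $x_1$, and hence so does $w$. Since $\theta(d_0)=\omega_+/2$ and $\theta(d_1)=-\omega_+/2$, this branch gives $\vartheta(d_0)>-2\pi$ and $\vartheta(d_1)<0$. So $\vartheta$ does not increase past a multiple of $2\pi$, contrary to (\ref{pass}).

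If $w$ is below $C^-(x_*)$ and $x_*<x_2'$, the same argument applies with the downward ray and the tangent at $d_0$.

Finally, let $w$ be below $C^-(x_*)$ with $x_*\ge x_2'>1/\sqrt2$. Then $|p|<q$, so $c>0$ and $0<\tan\tau\le\kappa$. The disc $\Delta$ contains the disc whose boundary meets the imaginary axis at $\pm i$ with the same angles $\omega_\pm$. Hence $\lambda\ge2\kappa$. Now
$$0\le\langle w,u\rangle<\langle C^-(x_*),u\rangle=\cos\tau\left((\pi/2-\lambda x_*)\tan\tau-L(x_*)\right),$$
and $L(x)\ge\sqrt{1-x^2}$, so
\begin{equation}\label{last}
2\kappa^2x_*+\sqrt{1-x_*^2}<\pi\kappa/2.
\end{equation}
By (\ref{x}) and the Cauchy--Schwarz inequality, $x_*\le\sqrt{\kappa^2+(1-\kappa)^2}$. At this upper bound the left side of (\ref{last}) is at least
$$2\kappa^3+\sqrt{2\kappa(1-\kappa)}\ge2\kappa^3+2\sqrt2\,\kappa(1-\kappa)\ge(2\sqrt2-1)\kappa.$$
At $1/\sqrt2$ it is at least $2\kappa$. It is concave in $x_*$, so (\ref{last}) is impossible. This proves Proposition~3.

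\sect{7. An equation with ten solutions}

The parameters in the Theorem correspond to $a=2.3$, $b=0.7646\,a$ and $c=0$. On the imaginary axis, (\ref{1}) becomes $by-\arsinh(1/y)=-0.9296$. The left side increases from $-\infty$ to $+\infty$ on each of the rays $y>0$ and $y<0$. This gives two solutions.

In the first quadrant $z=\sin Z/|\sin Z|^2$, with $0<X<\pi/2$ and $Y>0$. The real part of (\ref{1}) is $ax=X$, which is equivalent to
$$\cosh Y=\frac{a\sin X}{2X}+\sqrt{\left(\frac{a\sin X}{2X}\right)^2+\cos^2X}.$$
This defines $Y>0$ as a continuous function of $X\in[0,\pi/2]$. Since $y=x\cot X\tanh Y$, the imaginary part of (\ref{1}) is
$$U(X):=Y-0.7646\,X\cot X\tanh Y=0.9296.$$
Direct evaluation gives, to six decimals,
$$\begin{array}{c|ccc|c}
X&Y&X\cot X\tanh Y&U&\mbox{sign of }U-0.9296\\\hline
0&1.639758&0.927439&0.930639&+\\
\pi/3&1.331563&0.525779&0.929552&-\\
5\pi/12&1.148857&0.286690&0.929654&+\\
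11\pi/24&1.042437&0.147643&0.929549&-\\
\pi/2&0.929714&0&0.929714&+
\end{array}$$
So there are four solutions in the open first quadrant, and by symmetry four in the second. Together with the two on the axis we have ten. By the upper bound there are no others, and the Theorem is proved.

\sect{8. Remarks}

1. For $|\alpha|\le1$, the proof shows that the conjectured bound $8$ does hold, except possibly when
$$-\tfrac12<\Rea\alpha<0\quad\mbox{and}\quad k\left(|\Ima\alpha|+\sqrt{1-(\Rea\alpha)^2}\right)>2.$$
These conditions describe case (b) with $\ell>0$.
\medskip

2. {\em For $|\alpha|>1$, equation $(\ref{1})$ has at most $30$ solutions.} As before, we take generic parameters. Now $A$ is indefinite, and $f$ has degree $-1$ at infinity. The image of a tight loop around the cut still has index at most $1$, so $n^-\le n^++2$.

Let $\mathcal K$ be one of the two components of $\{e\ne0:\langle Ae,e\rangle\le0\}$. In $D^+$ the matrix $df$ is positive definite, so $\Rea(\sigma e^2)>0$ for $e\in\mathcal K$. Take the branch $\sqrt{2\sigma}\sim1/z$. Then $D^+=D_1\cup(-D_1)$, where $|\arg(e\sqrt\sigma)|<\pi/4$ in $D_1$ for all $e\in\mathcal K$. The function $2\sigma z^2=1/\cos\bar Z$ has positive real part. So does $2\sigma/\bar Z^2=\sin\bar Z\tan\bar Z/\bar Z^2$, by the maximum principle for its argument. Hence $\langle z,e\rangle>0$ and $\langle Z,e\rangle>0$ in $D_1$.

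Suppose that $f(z_1)=f(-z_2)$ with $z_1,z_2\in D_1$. Then $A(z_1+z_2)=Z_1+Z_2$ has positive scalar product with all of $\mathcal K$. This forces $-(z_1+z_2)\in\mathcal K$, which contradicts $\langle z_j,e\rangle>0$. So we may assume that all orientation-preserving solutions lie in $D_1$.

Put $\zeta=\sigma+\sqrt{1+\sigma^2}$. The equation of $\partial\Delta$ has bidegree $(2,2)$ in $(\zeta,\bar\zeta)$. By (\ref{ext}), which holds modulo $2\pi$ for all $\alpha$, the condition $\phi\in\pi\mathbf Z$ has bidegree at most $(6,6)$. Its solutions on $\partial\Delta$ are isolated, so there are at most $24$ by B\'ezout's theorem. By (\ref{df}), the local extrema of $\Rea f$ on $\partial D_1$ are among these points, the point $\sigma=\beta-r$, and at most four corners. So a vertical line meets $f(\partial D_1)$ at most $29$ times. Hence $n^+\le14$ and $n\le30$.

This count is crude. We expect the bound $10$ to hold for $|\alpha|>1$ as well, but we have not proved it.

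\end{document}
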